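\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\Pl}{\mathscr{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TL}{\mathrm{TL}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newcommand{\disc}{\draw[gray] (0,0) circle (1);
  \foreach \k in {1,...,8}{\node at ({202.5-45*\k}:1.2) {\tiny\k};}}
\newcommand{\picD}[1]{\begin{tikzpicture}[baseline=-2pt,scale=.85]\disc
  \begin{scope}[rotate=#1]
  \foreach \k in {1,...,4}{\draw (0,.4)--({202.5-45*\k}:1);
                           \draw (0,-.4)--({22.5-45*\k}:1);}
  \draw (0,.4) to[bend left=40] (0,-.4);
  \draw (0,.4) to[bend right=40] (0,-.4);
  \fill (0,.4) circle (.06); \fill (0,-.4) circle (.06);
  \node at (-.33,.21) {\tiny\$}; \node at (-.33,-.21) {\tiny\$};
  \end{scope}\end{tikzpicture}}
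\newcommand{\picC}{\begin{tikzpicture}[baseline=-2pt,scale=.85]\disc
  \foreach \k in {2,...,7}{\draw (.15,0)--({202.5-45*\k}:1);}
  \draw (157.5:1) .. controls (-.55,.25) and (-.55,-.25) .. (202.5:1);
  \fill (.15,0) circle (.06); \node at (-.12,0) {\tiny\$};
  \end{tikzpicture}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Thurston-relation subfactor planar algebras]{A short proof of the classification of Thurston-relation subfactor planar algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C.~Jones, Liu and Ren showed that a subfactor planar algebra generated by a $3$-box with Thurston's relation is $E_6$ or comes from quantum $SU(N)$. We give a short proof of their theorem. Pairing the $2\leftrightarrow2$ move with two diagrams gives two scalar equations. If the generator is not rotation invariant, they force the index to be $2+\sqrt3$. Otherwise they force the move to be the one obeyed by the HOMFLY-PT triple crossing. All indices and all dimensions of the $4$-box space are treated at once.
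\end{abstract}

\maketitle

\section{Introduction}

The standard invariant has been the main tool for studying subfactors since the work of V.~Jones on the index \cite{Jon83}. Popa characterized it abstractly \cite{Pop95}, and Jones recast it as a planar algebra \cite{JonPA}. In this form it can be presented by generators and skein relations, so one may try to list all subfactor planar algebras having a presentation of a given shape.

For $2$-box generators this program began with Bisch and Jones \cite{BJ00,BJ03}. It was continued in \cite{BJL,Liu15}, and recently in \cite{LL26}. For a $3$-box generator the basic examples are the HOMFLY-PT planar algebras $\Pl^H_\bullet(q,r)$ of \cite[Example 2.5]{JonPA}. For suitable parameters they yield the subfactors of quantum $SU(N)$ \cite{Wen88,Xu98}. D.~Thurston found moves on $6$-valent graphs that evaluate closed diagrams in such a generator \cite{Thu}. C.~Jones, Liu and Ren then determined the subfactor planar algebras admitting these moves.

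\begin{theorem}[Main Theorem, \cite{JLR}]\label{Thm:main}
Let $\Pl_\bullet$ be a subfactor planar algebra generated by a non-trivial $3$-box satisfying Thurston's relation. Then $\Pl_\bullet$ is an $E_6$ subfactor planar algebra, or it is isomorphic to the semisimple quotient of $\Pl^H_\bullet(q,r)$. In the second case $r=q^N$ for an integer $N\geq3$, and either $q\geq1$ or $q=e^{\frac{i\pi}{N+l}}$ for an integer $l\geq3$.
\end{theorem}

When $q=1$, the circle parameter is understood to be $N$.

The proof in \cite{JLR} (our comparisons refer to its first arXiv version) separates the cases $\dim\Pl_{4,\pm}=24$, $23$ and $\leq22$. The first is settled by expanding diagrams with three generators in a basis. The second also uses Penneys' obstruction \cite{Pen15} and numerical solutions of polynomial equations. The third uses Ocneanu's triple point obstruction and the classification of subfactors of index at most $4$.

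In this paper we take inner products instead of comparing coefficients. No linear independence of the generator's diagrams is then needed, and the three cases merge. Everything follows from the two equations of Proposition \ref{Prop:equations}, which are solved by hand in a few lines and which produce $E_6$ by themselves.

The technique of pairing quadratic diagrams with each other and with annular consequences is due to V.~Jones \cite{JonQT}, and Lemma \ref{Lem:bound} is a case of his results in \cite{JonAnn}. We derive the few formulas of this kind that we need. From \cite{JLR} we keep the overall plan: use an uncappable generator, reduce the $2\leftrightarrow2$ move to a sign, match parameters with $\Pl^H_\bullet(q,r)$, and test positivity on Hecke idempotents. Equation \eqref{Equ:A} also appears there in another normalization. The main new step is to pair the move with a diagram of the \emph{opposite} shading, which gives Equation \eqref{Equ:B}. No result of \cite{JLR} is assumed.

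In \S\ref{Sec:Pre} we state the known results that we use. In \S\ref{Sec:Rel} we normalize the generator and derive the two equations. In \S\ref{Sec:Class} we solve them and identify the planar algebra. In \S\ref{Sec:Pos} we restrict $q$ and $r$, which finishes the proof.

\section{Preliminaries}\label{Sec:Pre}

Our reference for planar algebras is \cite{JonPA}. All planar algebras here are spherical, with circle parameter $\delta>0$. The \emph{semisimple quotient} is the quotient by the kernel of the trace pairing. Boxes are drawn with the $\$$ on the left, and $YY'$ means $Y$ above $Y'$. We write $\Tr$ for the unnormalized trace, $\rho$ for the two-click rotation, $\TL_n$ for the span of the Temperley-Lieb diagrams, and $E_i$ for the usual generators, with $E_i^2=\delta E_i$. Put
\[
[2]=\delta,\qquad [3]=\delta^2-1,\qquad [4]=\delta^3-2\delta,\qquad [5]=\delta^4-3\delta^2+1 .
\]

Suppose $\delta^2>3$. Then these numbers are positive. For $n\leq4$ the trace pairing on $\TL_n$ is non-degenerate, and the Jones-Wenzl idempotent $f_n$ exists and has trace $[n+1]$. We need the following standard consequences of Wenzl's recursion \cite{Wen87}. The partial trace of $f_3$ is $\frac{[4]}{[3]}f_2$. The coefficients of $E_1E_2$ and $E_2E_1$ in $f_3$ are $\frac1{[3]}$. Finally, let $I_j$ be the identity $4$-box rotated clockwise by $j$ clicks, so that $I_1=E_1E_2E_3$, $I_2=E_2E_1E_3E_2$ and $I_3=E_3E_2E_1$. Then
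\begin{equation}\label{Equ:JW}
\text{the coefficients of } I_0,\ I_1,\ I_2,\ I_3 \text{ in } f_4 \text{ are }\quad 1,\ \ -\frac1{[4]},\ \ \frac{[2]}{[3][4]},\ \ -\frac1{[4]} .
\end{equation}

\subsection{HOMFLY-PT planar algebras}\label{Sec:H}

Let $z=q-q^{-1}$ and suppose $r-r^{-1}=\delta z$. The $n$-box spaces of $\Pl^H_\bullet(q,r)$ are spanned by oriented tangle diagrams whose $2n$ endpoints alternate in orientation. The relations are the Reidemeister moves II and III together with three rules. A positive crossing minus a negative crossing is $z$ times the smoothing, a positive or negative curl is $r^{\pm1}$, and a circle is $\delta$. Closed diagrams evaluate consistently to scalars \cite{HOMFLY,PT88}. If $z=0$, then $\delta$ is a separate parameter.

By switching crossings, any diagram becomes a multiple of a descending diagram with the same matching of endpoints, plus diagrams with fewer crossings. Hence one descending diagram for each matching suffices to span. In particular $\Pl^H_{2,\pm}=\TL_2$. On six endpoints there is just one non-planar matching, and it requires three crossings. So every $3$-box diagram with at most two crossings lies in $\TL_3$.

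\begin{theorem}[{Jones, \cite[Example 2.5]{JonPA}}]\label{Thm:Jones}
The planar algebra $\Pl^H_\bullet(q,r)$ is generated by its $3$-boxes.
\end{theorem}

Let $H_n$ be the Hecke algebra, that is, the algebra of $n$-strand braids modulo the crossing relation above. For $q>0$ or $q=e^{i\theta}$, and real $u$, put $\{u\}=(q^u-q^{-u})/(q-q^{-1})$. For $q=1$ this means $\{u\}=u$. We need only the one-row and one-column cases of the trace formula.

\begin{theorem}[\cite{Wen88,AM98}]\label{Thm:trace}
Let $r=q^N$ and $\delta=\{N\}$ with $N$ real, and suppose that $\{1\},\dots,\{n\}$ are non-zero. Then the symmetrizer $s_n^+$ and the antisymmetrizer $s_n^-$ are well-defined idempotents of $H_n$, and their closures have the values
\[
\prod_{j=0}^{n-1}\frac{\{N\pm j\}}{\{j+1\}} .
\]
\end{theorem}

\subsection{Thurston's skein relations}

We draw a $3$-box $G\in\Pl_{3,+}$ as a $6$-valent vertex with a $\$$ in one adjacent region. If that region is shaded, the label is by convention the half-turn of $G$. Thus moving the $\$$ by three clicks changes nothing, and every picture makes sense with either shading.

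\begin{notation}
Number the endpoints of a $4$-box $1,\dots,8$ clockwise from the top left. Let $C_j$ and $D_j$, for $j\in\mathbb{Z}/8$, be the diagrams $C_0$ and $D_0$ below, rotated clockwise by $j$ clicks together with their $\$$ signs:
\[
C_0=\picC\qquad D_0=\picD{0}\qquad D_1=\picD{-45}\qquad D_2=\picD{-90}
\]
All of them are regarded as elements of $\Pl_{4,+}$. \emph{Lower terms} are linear combinations of diagrams with at most one vertex.
\end{notation}

\begin{definition}
The $3$-box $G$ is \emph{non-trivial} if $G\notin\TL_3$. It satisfies \emph{Thurston's relation} if
\begin{itemize}
\item[(T0)] $\rho(G)\in\C G+\TL_3$;
\item[(T1)] joining any two adjacent legs of $G$ gives an element of $\TL_2$ (the $1\to0$ move);
\item[(T2)] $D_j=a_jD_{j+2}+(\text{lower terms})$ with $a_j\neq0$, for $j=0,1$ (the two $2\leftrightarrow2$ moves).
\end{itemize}
\end{definition}

Condition (T0) says that the position of the $\$$ matters only up to a scalar and simpler diagrams, as it must for moves on unlabelled graphs. In \cite{JLR} it is implicit, and enters through the bound $\dim\Pl_{3,\pm}\leq 3!$.

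A \emph{triple diagram} is a shaded diagram with unlabelled $6$-valent vertices. Following the strands straight through the vertices matches the incoming endpoints with the outgoing ones. The diagram is \emph{minimal} if it has no component detached from the boundary and has the fewest vertices possible for its matching.

\begin{theorem}[{Thurston, \cite[\S1]{Thu}}]\label{Thm:Thurston}
Every matching is realized by a triple diagram without closed strands. Every triple diagram can be reduced to any minimal diagram with the same matching by $2\leftrightarrow2$ moves, $1\to0$ moves and deletions of empty circles.
\end{theorem}

The first statement gives Theorem \ref{Thm:Jones} for all parameters, including $z=0$: lift such a triple diagram to a descending tangle, and regard each triple point as a $3$-box. The second statement and induction on the number of vertices give the following.

\begin{corollary}\label{Cor:small}
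If $\Pl_\bullet$ is generated by a non-trivial $3$-box $G$ satisfying Thurston's relation, then $\Pl_{n,\pm}=\TL_n$ for $n\leq 2$, and $\Pl_{3,+}=\TL_3\oplus\C G$.
\end{corollary}

\section{Generators and relations}\label{Sec:Rel}

From now on $\Pl_\bullet$ is as in Theorem \ref{Thm:main}.

\subsection{Generators}

The orthogonal complement of $\TL_3$ in $\Pl_{3,+}$ is a line, stable under $*$ and $\rho$. Let $S$ be a self-adjoint vector spanning it. The original generator is a non-zero multiple of $S$ modulo $\TL_3$, so $S$ also generates $\Pl_\bullet$ and satisfies (T2). We label all vertices by $S$. It has the following two properties.
\begin{itemize}
\item[(S1)] Joining two adjacent legs of $S$ gives $0$.
\item[(S2)] Moving the $\$$ one click clockwise multiplies a diagram by a constant $\sigma$ with $\sigma^3=1$.
\end{itemize}
Indeed, a capping of $S$ lies in $\TL_2$ and is orthogonal to $\TL_2$. For (S2), four clicks act by a cube root of unity and three clicks act trivially.

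By (S1), the lower terms in $\Pl_{4,+}$ are spanned by $\TL_4$ and the $C_j$. By (S2) we have $D_{j+4}=D_j$, since the two $\$$ signs move four clicks in opposite directions. Write $S_1=S\otimes1$ and $S_2=1\otimes S$. Following the $\$$ signs gives
\begin{equation}\label{Equ:words}
\begin{gathered}
C_0=S_2,\qquad C_1=\sigma E_1S_2,\qquad C_4=S_1,\\
D_0=S_1E_3S_1=\sigma^{-1}S_2E_1E_2E_3S_1,\qquad D_1=\sigma S_2S_1,\qquad D_3=\sigma^{-1}S_1S_2 .
\end{gathered}
\end{equation}

We use the inner product $\ip{Y}{Y'}=\Tr(Y^*Y')/\Tr(S^2)$. Our rules for evaluating diagrams do not depend on the shading. Hence every formula below remains true when all indices of $C_j$, $D_j$, $I_j$ are shifted by the same amount. By (S1) and \eqref{Equ:words}, the $C_j$ are orthogonal to $\TL_4$, and
\begin{equation}\label{Equ:CC}
\ip{C_j}{C_j}=\delta,\qquad \ip{C_j}{C_{j\pm1}}=\sigma^{\pm1},\qquad \ip{C_j}{C_k}=0\ \text{ otherwise.}
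\end{equation}

\begin{lemma}\label{Lem:bound}
If $\sigma=1$, then $\delta\geq2$. If $\sigma\neq1$, then $\delta^2\geq2+\sqrt3$.
\end{lemma}

\begin{proof}
For $\zeta^8=1$, the squared norm of $\sum_j\zeta^jC_j$ is $8(\delta+2\operatorname{Re}\sigma\zeta)$. If $\sigma=1$, take $\zeta=-1$. If $\sigma=e^{\pm2\pi i/3}$, take $\zeta=e^{\pm\pi i/4}$ to get $\delta\geq2\cos\frac\pi{12}$.
\end{proof}

In particular $\delta^2>3$. Since $E_1$ and $E_2$ annihilate $S^2$, it is a real combination of $S$ and $f_3$. The coefficient of $f_3$ is positive, because $\Tr(S)=0<\Tr(S^2)$. After multiplying $S$ by a real number we have
\begin{itemize}
\item[(S3)] $S^2=\kappa S+f_3$, with $\kappa\geq0$.
\end{itemize}
Applying the half-turn shows that (S3) holds for both shadings. Note that $\Tr(S^2)=[4]$ and $\Tr(S^3)=\kappa[4]$.

\subsection{Relations in 4-boxes}

In this subsection we use only (S1)--(S3), (T2) and $\delta^2>3$. Positivity plays no role: the first argument of each pairing is a diagram, and its adjoint may be read as its mirror image. So the results will also apply to $\Pl^H_\bullet(q,r)$.

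Let $F_j$ be $f_4$ rotated clockwise by $j$ clicks. By (S1), $D_0$ is orthogonal to every Temperley-Lieb diagram except $I_0$, and $\Tr(D_0)=\Tr(S^2)=[4]$. The same holds for $\frac{[4]}{[5]}f_4$. Therefore
\begin{equation}\label{Equ:DI}
\ip{I_j}{D_j}=1,\qquad\text{and the $\TL_4$-component of $D_j$ is }\tfrac{[4]}{[5]}F_j .
\end{equation}
Also $\Tr(C_4^*D_0)=\Tr(S_1^3E_3)=\Tr(S^3)$. With (S1) and $D_{j+4}=D_j$, this gives
\begin{equation}\label{Equ:CD}
\ip{C_k}{D_j}=\kappa\ \text{ if } k\equiv j \pmod 4,\qquad \ip{C_k}{D_j}=0\ \text{ otherwise.}
\end{equation}

Rotating the move (T2) by two clicks gives $D_j\equiv a_j^2D_j$ modulo lower terms. If $a_j^2\neq1$, then $D_j$ and $D_{j+2}$ are both lower terms, and we may replace $a_j$ by $1$. So we assume $a_j=\pm1$.

\begin{lemma}\label{Lem:move}
Let $a=a_0$ and $\tau=\sigma-a\bar\sigma$. There is a scalar $b$ with $\kappa=(\delta^2-|\tau|^2)\,b$ such that
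\begin{equation}\label{Equ:move}
\begin{aligned}
D_0-aD_2=\tfrac{[4]}{[5]}(F_0-aF_2)&+\delta b\,(C_0+C_4-aC_2-aC_6)\\
&-\bar\tau b\,(C_1+C_5-aC_3-aC_7).
\end{aligned}
\end{equation}
The same holds for $a=a_1$, with all indices increased by $1$.
\end{lemma}

\begin{proof}
By (T2) and \eqref{Equ:DI}, $D_0-aD_2=\frac{[4]}{[5]}(F_0-aF_2)+\sum_j\beta_jC_j$ for some scalars $\beta_j$. Both $D_0-aD_2$ and $F_0-aF_2$ are fixed by $-a\rho$. Averaging over the powers of this operator, we may assume that $\beta_{j+2}=-a\beta_j$. Pairing with $C_0$ and $C_1$, and using \eqref{Equ:CC} and \eqref{Equ:CD}, we find
\[
\kappa=\delta\beta_0+\tau\beta_1,\qquad 0=\delta\beta_1+\bar\tau\beta_0 .
\]
Put $b=\beta_0/\delta$.
\end{proof}

\begin{corollary}\label{Cor:unique}
Suppose two planar algebras have the same $\delta\geq2$. Suppose each is generated by a $3$-box satisfying {\rm(S1)--(S3)} and {\rm(T2)}, with $\sigma=a_0=a_1=1$ and the same $\kappa$. Then their semisimple quotients are isomorphic.
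\end{corollary}

\begin{proof}
Here $\tau=0$ and $b=\kappa/\delta^2$, so both moves \eqref{Equ:move} have the same coefficients in the two planar algebras. For a closed diagram, consider the difference of its two values. Assume inductively that this vanishes for diagrams with fewer vertices. Then the difference is unchanged by $2\leftrightarrow2$ moves, and deleting a circle divides it by $\delta$. It is zero if the diagram is empty or admits a $1\to0$ move. By Theorem \ref{Thm:Thurston} it is always zero. So both semisimple quotients are the span of all diagrams modulo the kernel of the same pairing.
\end{proof}

\subsection{Inner products}

We return to the subfactor planar algebra $\Pl_\bullet$.

\begin{lemma}\label{Lem:DD}
We have
\[
\ip{D_0}{D_0}=\frac{[4]}{[3]},\qquad \ip{D_0}{D_1}=\frac{\bar\sigma}{[3]}+\sigma\kappa^2,\qquad\text{and}\qquad \ip{D_0}{D_2}=0\ \text{ if }\sigma\neq1 .
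\]
\end{lemma}

\begin{proof}
By (S1) and (S3), $E_3S_1^2E_3=\frac{[4]}{[3]}f_2E_3$. Hence $\Tr(D_0^2)=\frac{[4]}{[3]}\Tr(S_1^2E_3)=\frac{[4]^2}{[3]}$.

For $3$-boxes $Y,Y'$, put $B(Y,Y')=\Tr\big((Y\otimes1)E_3E_2E_1(1\otimes Y')\big)$. This diagram joins the six legs of $Y$ to the six legs of $Y'$, with an offset of one click. By \eqref{Equ:words},
\[
\Tr(D_0^*D_1)=\sigma^2\Tr(S_1E_3E_2E_1S_2\cdot S_2S_1)=\sigma^2B(S^2,S^2).
\]
Expand both squares by (S3). The mixed terms vanish by (S1). In $B(f_3,f_3)$, expand the second $f_3$ in diagrams. Only the diagram which the offset turns into the identity survives. It is $E_1E_2$ or $E_2E_1$, so $B(f_3,f_3)=[4]/[3]$. Finally $B(S,S)=\sigma^{-1}\Tr(I_1^*D_1)=\sigma^{-1}[4]$, by \eqref{Equ:words} and \eqref{Equ:DI}. This proves the second formula.

On the sphere, the diagram $\Tr(D_0^*D_2)$ is a tetrahedron with doubled edges. Draw it with one vertex in the centre. At the cost of a power of $\sigma$, place the three outer $\$$ signs symmetrically. Rotation through $120^\circ$ now reproduces the diagram, except that the central $\$$ has moved two clicks. So its value equals $\sigma^2$ times itself, and vanishes if $\sigma\neq1$.
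\end{proof}

\begin{proposition}\label{Prop:equations}
Let $x=\delta^2$, let $a$ be $a_0$ or $a_1$, and let $\tau=\sigma-a\bar\sigma$. There is a real number $K\geq0$ such that
\begin{equation}\label{Equ:B}
\frac{\tau}{[3]}+\frac{1-a}{[5]}+\bar\tau\,(x+2-|\tau|^2)K=0,
\end{equation}
and such that, if $\sigma\neq1$,
\begin{equation}\label{Equ:A}
2K=\frac{(x-2)(x^2-4x+2)+a}{[3][5]} .
\end{equation}
\end{proposition}

\begin{proof}
By the symmetry between the shadings we may take $a=a_0$. Put $K=\kappa b$, so that $\kappa^2=(x-|\tau|^2)K$. We have $x\geq|\tau|^2$ by Lemma \ref{Lem:bound}. If the inequality is strict, then $K\geq0$. Otherwise $\kappa=0$ by Lemma \ref{Lem:move}, and $K=0$.

By \eqref{Equ:DI}, $\ip{D_j}{F_k}$ is the coefficient of $I_{j-k}$ in $f_4$, which is listed in \eqref{Equ:JW}. Pair \eqref{Equ:move} with $D_1$. Since $\ip{D_1}{D_0}=\overline{\ip{D_0}{D_1}}$ and $\ip{D_1}{D_2}=\ip{D_0}{D_1}$, Lemma \ref{Lem:DD} and \eqref{Equ:CD} give
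\[
\frac{\tau}{[3]}+\bar\tau\kappa^2=-\frac{1-a}{[5]}-2\bar\tau K .
\]
This is \eqref{Equ:B}. If $\sigma\neq1$, pairing \eqref{Equ:move} with $D_0$ gives
\[
\frac{[4]}{[3]}=\frac{[4]}{[5]}-\frac{a[2]}{[3][5]}+2\delta K .
\]
This is \eqref{Equ:A}, because $[4]=\delta(x-2)$ and $[5]-[3]=x^2-4x+2$.
\end{proof}

\section{Classification}\label{Sec:Class}

\subsection{The case $\sigma\neq1$}

\begin{theorem}\label{Thm:E6}
If $\sigma\neq1$, then $\Pl_\bullet$ is an $E_6$ subfactor planar algebra.
\end{theorem}

\begin{proof}
Recall that $[3]=x-1$ and $[5]=x^2-3x+1$.

If $a=1$, then $\tau=\pm i\sqrt3$, and the numerator in \eqref{Equ:A} is $(x-3)[5]$. The two equations become
\[
K=\frac1{(x-1)^2},\qquad 2K=\frac{x-3}{x-1}.
\]
Hence $x^2-4x+1=0$.

If $a=-1$, then $\tau=-1$, and the numerator in \eqref{Equ:A} is $(x^2-5x+5)[3]$. The two equations become
\[
(x+1)K=\frac2{[5]}-\frac1{[3]},\qquad 2K=\frac{x^2-5x+5}{[5]}.
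\]
Hence $0=x^4-5x^3+6x^2-5x+1=(x^2-4x+1)(x^2-x+1)$.

Since $x>3$, in both cases $x=2+\sqrt3$, that is, $\delta=2\cos\frac\pi{12}$. The principal graph then has norm $2\cos\frac{\pi}{12}$, so it is $A_{11}$, $D_7$ or $E_6$ \cite{GHJ89}. By Corollary \ref{Cor:small} it has a branch point at distance two from a leaf. So it is $E_6$.
\end{proof}

\subsection{The case $\sigma=1$}

Now $\delta\geq2$ by Lemma \ref{Lem:bound}.

\begin{lemma}\label{Lem:sign}
If $\sigma=1$, then $a_0=a_1=1$.
\end{lemma}

\begin{proof}
If $a=-1$, then $\tau=2$ and the left side of \eqref{Equ:B} is strictly positive.
\end{proof}

It remains to find a HOMFLY-PT planar algebra with the same $\delta$ and $\kappa$. Put
\[
t=\frac{\kappa}{\sqrt{\kappa^2+4}}\in[0,1),\qquad y=\frac{\delta^2-2}{\delta}\,t\in[0,\delta).
\]
Define $q$ and $r$ by
\begin{equation}\label{Equ:qr}
Q:=q+q^{-1}=2\sqrt{\frac{\delta^2-1}{\delta^2-y^2}},\qquad r=\frac{yQ+\delta z}2,
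\end{equation}
where $z=q-q^{-1}$, and where either $q\geq1$ or $q=e^{i\theta}$ with $0<\theta<\frac\pi2$. Since $z^2=Q^2-4$, we have $y^2Q^2-\delta^2z^2=4$. Thus $r^{-1}=(yQ-\delta z)/2$, and
\begin{equation}\label{Equ:r}
r-r^{-1}=\delta z,\qquad r+r^{-1}=yQ .
\end{equation}

\begin{theorem}\label{Thm:HOMFLY}
If $\sigma=1$, then $\Pl_\bullet$ is isomorphic to the semisimple quotient of $\Pl^H_\bullet(q,r)$, with $q,r$ as in \eqref{Equ:qr}.
\end{theorem}

\begin{proof}
By Lemma \ref{Lem:sign}, it suffices to find a generator of $\Pl^H_\bullet(q,r)$ as in Corollary \ref{Cor:unique}.

\emph{The generator.} Call a $3$-box diagram a \emph{triangle} if it consists of three arcs, each pair crossing once, with no other crossings. Switching a crossing changes a triangle by an element of $\TL_3$ (\S\ref{Sec:H}). So all triangles of a given shading have the same component $T$ orthogonal to $\TL_3$ for the trace pairing. A rotated triangle is a triangle, so $T$ satisfies (S2) with $\sigma=1$. It satisfies (S1) because $\Pl^H_{2,\pm}=\TL_2$. Since $\Pl^H_{3,+}=\TL_3+\C T$, it generates $\Pl^H_\bullet(q,r)$ by Theorem \ref{Thm:Jones}.

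\emph{The moves.} Let $R$ be the triangle whose outer strands point up and cross positively, and whose middle strand points down and passes below both. Let $R'$ be a triangle whose outer strands point down and whose middle strand passes above both. In $R\otimes1$ and $1\otimes R'$, every upward strand lies above every downward strand. The first braids only the upper layer and the second only the lower layer, so they commute. For the same reason $R'\otimes1$ commutes with $1\otimes R$. Thus $T\otimes1$ and $1\otimes T$ commute modulo lower terms, for both shadings. By \eqref{Equ:words}, this is (T2) with $a_0=a_1=1$.

\emph{The quadratic relation.} We have $R^2=zR+1$ and $\Tr(R)=r\delta^2$. The ideal $(1-f_3)\Pl^H_{3,+}=(1-f_3)\TL_3$ is a $2\times2$ matrix algebra, on which $\Tr$ is $\delta$ times the matrix trace. The image of $R$ in it is not scalar. Indeed, in $RE_2$ the two lower strands are joined and can be pulled out from under the top one, so $RE_2$ is a non-zero multiple of $E_1E_2$. The image of $R$ therefore has both of the distinct eigenvalues $q$ and $-q^{-1}$. Hence $\Tr(R(1-f_3))=\delta z$, and
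\[
Rf_3=\mu f_3+T,\qquad\text{where}\quad \mu=\frac{\Tr(Rf_3)}{[4]}=\frac{r\delta-z}{\delta^2-2}.
\]
By \eqref{Equ:r}, $z-2\mu=-\delta(r+r^{-1})/(\delta^2-2)=-tQ$. Substituting into $(Rf_3)^2=zRf_3+f_3$ gives
\[
T^2=(z-2\mu)\,T+\frac{Q^2-(z-2\mu)^2}{4}\,f_3=-tQ\,T+\frac{Q^2}{\kappa^2+4}\,f_3 .
\]
So $-Q^{-1}\sqrt{\kappa^2+4}\;T$ satisfies (S3) with the given $\kappa$.
\end{proof}

\begin{remark}
The involution is determined as well. Any positive involution preserves the line $\C S$, and $\Tr(S^2)>0$ then forces $S^*=S$.
\end{remark}

\section{Positivity}\label{Sec:Pos}

The last step follows the idea of \cite[\S5]{JLR}, which in turn builds on the study of positive Markov traces in \cite{Wen88}.

\begin{theorem}\label{Thm:pos}
In Theorem \ref{Thm:HOMFLY}, $r=q^N$ and $\delta=\{N\}$ for an integer $N\geq3$. Moreover, either $q\geq1$ or $q=e^{\frac{i\pi}{N+l}}$ for an integer $l\geq N$.
\end{theorem}

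\begin{proof}
Place an $n$-strand braid on the odd positions of a $2n$-box, and run vertical downward strands beneath it on the even positions. This defines an algebra homomorphism $H_n\to\Pl_{2n,+}$, which multiplies the value of the closure by $\delta^n$. An idempotent in the $C^*$-algebra $\Pl_{2n,+}$ has non-negative trace. So the products in Theorem \ref{Thm:trace} are non-negative whenever that theorem applies.

\emph{Case 1: $q\geq1$.} If $q>1$, then $r>1$ by \eqref{Equ:qr} and \eqref{Equ:r}, so $r=q^N$ for a real $N>0$. If $q=1$, then $r=1$, and we put $N=\delta$. In both cases $\delta=\{N\}$, and $\{u\}$ has the sign of $u$. If $N$ were not an integer, the product for $s^-_n$ with $n=\lfloor N\rfloor+2$ would have exactly one negative factor and no zero factor. So $N$ is an integer. We have $N\neq1$ because $\delta\geq2$. If $N=2$, then $Q=\delta$ and $y=(q^2+q^{-2})/Q=(\delta^2-2)/\delta$, which contradicts $t<1$.

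\emph{Case 2: $q=e^{i\theta}$.} Here $r=y\cos\theta+i\delta\sin\theta$ and $r^{-1}=\bar r$. So $r=e^{iN\theta}$ for a real $N$ with $0<N\theta\leq\frac\pi2$. Put $l=\frac\pi\theta-N\geq N$. If $N\leq2$, then $\sin N\theta<2\sin\frac{N\theta}2\leq2\sin\theta$, which contradicts $\delta\geq2$. Hence $l\geq N>2$.

Now $\{u\}$ has the sign of $u$ for $|u|<N+l$, and $\{N+j\}=\{l-j\}$. So the two products in Theorem \ref{Thm:trace} are
\[
\prod_{j=0}^{n-1}\frac{\{M-j\}}{\{j+1\}},\qquad M=N\ \text{ or }\ M=l .
\]
Take $n=\lfloor M\rfloor+2$. Then $n<N+l$, so all denominators are positive. If $M$ were not an integer, the last numerator would be negative and all the others positive. Therefore $N$ and $l$ are integers.
\end{proof}

Theorems \ref{Thm:E6}, \ref{Thm:HOMFLY} and \ref{Thm:pos} together prove Theorem \ref{Thm:main}. Index $4$ needed no separate treatment: $(\delta,\kappa)=(2,0)$ gives $N=l=3$ in \eqref{Equ:qr}, which is the extended $E_6$ planar algebra.

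\end{document}
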